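\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Shi}{\mathcal{S}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\res}{\operatorname{\mathbf{res}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Divided differences and the simple-root bases\\ for Shi arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe and Terao characterized the two simple-root bases of an extended Shi
arrangement by divisibility conditions. We give a one-page proof of their
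theorem. It uses only the isomorphisms by which the bases are defined,
and the divided difference of a single reflection. In a separate section
we show that divided differences also yield those isomorphisms, by an
elementary and case-free induction.
\end{abstract}

\section{Introduction}

Throughout, $\Phi$ is a reduced irreducible crystallographic root system
in the dual of an $\ell$-dimensional Euclidean space $V$. We write
$\Phi^+$ for a positive system, $\Delta=\{\alpha_1,\dots,\alpha_\ell\}$
for its simple roots, $W$ for the Weyl group, $h$ for the Coxeter number
and $I^*$ for the inner product on $V^*$. Put $E:=V\oplus\R$, with last
coordinate $z$. The rings of polynomial functions on $V$ and $E$ are $S$
and $R=S[z]$. The group $W$ acts on $R$ and fixes $z$.

By an \textbf{arrangement} we mean a finite set $\B$ of linear hyperplanes
$H=\ker\alpha_H$ of $E$, one of which is $H_\infty:=\ker z=V$.
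For $k\in\Z_{>0}$, the cone over the \textbf{extended Shi arrangement} is
\[
\Shi^k:=\{H_\infty\}\cup
\{\ker(\alpha-jz)\mid \alpha\in\Phi^+,\ j\in\Z,\ 1-k\le j\le k\}.
\]
We consider the modules
\begin{align*}
D_0(\B)&:=\{\theta\in\Der(R)\mid \theta(z)=0,\
\theta(\alpha_H)\in\alpha_HR\ \text{ for all }H\in\B\},\\
D(\A(\Phi),2k)&:=\{\theta\in\Der(S)\mid
\theta(\alpha)\in\alpha^{2k}S\ \text{ for all }\alpha\in\Phi^+\},
\end{align*}
graded by the degree of the coefficients. The substitution $z=0$ is
denoted by $\res$ and called the \textbf{Ziegler restriction map}.
It commutes with $W$. The definition of the simple-root bases rests on
the following result.

\begin{theorem}[Terao \cite{T}, Yoshinaga \cite{Y02,Y04}]\label{input}
The map
\[
\res:D_0(\Shi^k)_{kh}\longrightarrow D(\A(\Phi),2k)_{kh}
\]
is bijective, and there is a $W$-isomorphism
$\Xi:V\to D(\A(\Phi),2k)_{kh}$.
\end{theorem}

\begin{definition}[\cite{AT}]
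Set $\Theta:=\res^{-1}\circ\,\Xi:V\to D_0(\Shi^k)_{kh}$, and let
$\alpha_1^*,\dots,\alpha_\ell^*\in V$ be dual to $\Delta$.
The \textbf{simple-root basis plus} (SRB$+$) and the
\textbf{simple-root basis minus} (SRB$-$) consist, respectively, of
\[
\varphi_i^+:=\Theta(\alpha_i^*)
\quad\text{and}\quad
\varphi_i^-:=\sum_{p=1}^{\ell}I^*(\alpha_i,\alpha_p)\,\varphi_p^+
\qquad(1\le i\le\ell).
\]
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{AT}.

\begin{theorem}[Abe--Terao {\cite[Theorem 1.3]{AT}}]\label{main}
Let $1\le i\le\ell$ and $\phi\in D_0(\Shi^k)_{kh}$.

\textup{(1)} The form $\alpha_j+kz$ divides $\phi(\alpha_j+kz)$ for every
$j\ne i$ if and only if $\phi\in\R\varphi_i^+$.

\textup{(2)} The form $\alpha_i-kz$ divides the derivation $\phi$ if and
only if $\phi\in\R\varphi_i^-$.
\end{theorem}

The constant of proportionality is nonzero exactly when $\phi\neq0$,
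a hypothesis that is tacit in \cite{AT}.

The proof in \cite{AT} first shows that $\Shi^k$ stays free when certain
hyperplanes indexed by simple roots are added or deleted. This takes
intersection counts in the types $A_2$, $B_2$ and $G_2$, the
addition-deletion theorem, the freeness criterion of \cite{AY2} and the
shift isomorphism of \cite{AY}. The proof then uses a formula for $\Xi$
in terms of the primitive derivation. We need none of these.

The closest work is by Suyama \cite{Su}, who gives explicit formulas for
both bases in all types. He starts from the freeness of the Catalan cone,
produces one element of $D_0(\Shi^k)$ by a corrected affine reflection,
and moves it along the Dynkin diagram by corrected simple reflections.
The operator $(\alpha-kz)\delta$ in Section 3 is such a corrected
reflection, and the fact that it preserves $D_0(\Shi^k)$ is essentially
\cite[Lemma 5.2]{Su}. Suyama notes that this step is implicit in
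\cite{AT} and in Wang's construction for type $B$ \cite{Wa}. We claim no
priority for it. The divided difference $\delta$ is that of
\cite{BGG,De}, and such corrections are familiar from graded Hecke
algebras \cite{L}. Our point is that no basis has to be constructed.
We let $\delta$ itself act on the two reflection-stable arrangements next
to $\Shi^k$. There it lowers degrees, and all four implications of
Theorem \ref{main} follow from the injectivity of $\res$.

Section 2 contains the only lemma needed for Theorem \ref{main}, and
Section 3 contains the proof. Section 4 is not used in that proof.
It shows that the same lemma gives Theorem \ref{input}, so that
Yoshinaga's freeness theorem, on which both \cite{AT} and \cite{Su}
rely, can also be dispensed with.

\section{Divided differences}

For $\alpha\in\Phi$, the coroot $\alpha^\vee\in V$ is given by
$\mu(\alpha^\vee)=2I^*(\mu,\alpha)/I^*(\alpha,\alpha)$ for $\mu\in V^*$.
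Let $\lambda=\alpha+jz$ with $j\in\Z$. The reflection $s=s_\lambda$ acts
on $R$ by
\[
s\mu=\mu-\mu(\alpha^\vee)\lambda\qquad(\mu\in E^*),
\]
and on derivations by $s\theta:=s\circ\theta\circ s$. Note that
$s\lambda=-\lambda$, that $sz=z$, and that $\lambda$ divides $f-sf$ for
every $f\in R$. The \textbf{divided difference} of a derivation $\theta$ is
\[
\delta_\lambda\theta:=\frac{\theta-s\theta}{\lambda}.
\]

\begin{lemma}\label{dd}
If an arrangement $\B$ is $s$-stable and contains $\ker\lambda$, then
$\delta_\lambda$ maps $D_0(\B)_d$ into $D_0(\B)_{d-1}$.
\end{lemma}

\begin{proof}
Let $\theta\in D_0(\B)_d$ and write $\theta(\lambda)=\lambda g$.
For $\mu\in E^*$ we have
\[
(\theta-s\theta)(\mu)
=\theta(\mu)-s(\theta(\mu))-\mu(\alpha^\vee)\,\lambda\, sg\ \in\ \lambda R.
\]
So $\delta_\lambda\theta$ has polynomial coefficients, and it kills $z$.
Since $\B$ is $s$-stable, $\theta-s\theta$ lies in $D_0(\B)$. Division by
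$\lambda$ does not affect the conditions at the hyperplanes other than
$\ker\lambda$. At $\ker\lambda$ we have $(s\theta)(\lambda)=\lambda\,sg$,
and so $(\delta_\lambda\theta)(\lambda)=g-sg\in\lambda R$.
\end{proof}

\section{Proof of the main theorem}

Fix a simple root $\alpha$, and put $s:=s_\alpha$ and
$\delta:=\delta_\alpha$. Because $s$ permutes $\Phi^+\setminus\{\alpha\}$,
the arrangements
\[
\B^-:=\Shi^k\setminus\{\ker(\alpha-kz)\},\qquad
\B^+:=\Shi^k\cup\{\ker(\alpha+kz)\}
\]
are $s$-stable. Both contain $\ker\alpha$, so Lemma \ref{dd} applies to
them. Clearly
\[
D_0(\B^+)\subseteq D_0(\Shi^k)\subseteq D_0(\B^-),\qquad
(\alpha-kz)D_0(\B^-)\subseteq D_0(\Shi^k).
\]
Moreover $zD_0(\Shi^k)_{kh-1}$ lies in the kernel of $\res$, which is
injective in degree $kh$. Hence
\begin{equation}\label{zero}
D_0(\Shi^k)_{kh-1}=0.
\end{equation}

\begin{prop}\label{one}
Let $v\in V$ and $\theta:=\Theta(v)$.

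\textup{(1)} $\alpha+kz$ divides $\theta(\alpha+kz)$ if and only if
$\alpha(v)=0$.

\textup{(2)} $\alpha-kz$ divides $\theta$ if and only if
$v\in\R\alpha^\vee$.
\end{prop}

\begin{proof}
By Lemma \ref{dd} for $\B^-$, the derivation $(\alpha-kz)\delta\theta$
lies in $D_0(\Shi^k)_{kh}$. Its restriction is
$\Xi(v)-s\,\Xi(v)=\Xi(v-sv)=\alpha(v)\,\Xi(\alpha^\vee)$. Therefore
\begin{equation}\label{key}
(\alpha-kz)\,\delta\theta=\alpha(v)\,\Theta(\alpha^\vee).
\end{equation}

(1) If $\alpha(v)=0$, then $s\theta=\theta$ by \eqref{key}. So $\theta$
also satisfies the condition at the hyperplane
$s(\ker(\alpha-kz))=\ker(\alpha+kz)$. Conversely, suppose that it does,
that is, $\theta\in D_0(\B^+)$. Then
$\delta\theta\in D_0(\B^+)_{kh-1}$, which is zero by \eqref{zero}.
Now \eqref{key} gives $\alpha(v)=0$.

(2) Taking $v=\alpha^\vee$ in \eqref{key} shows that $\alpha-kz$ divides
$\Theta(\alpha^\vee)$. Conversely, suppose that $\theta=(\alpha-kz)\psi$.
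Then $\psi\in D_0(\B^-)_{kh-1}$, so
$(\alpha-kz)\delta\psi\in D_0(\Shi^k)_{kh-1}=0$. Thus $s\psi=\psi$, and
$s$ changes the sign of $\Xi(v)=\alpha\res\psi$. Hence $sv=-v$, which
means $v\in\R\alpha^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\phi=\Theta(v)$. By Proposition \ref{one}\,(1), the condition in
(1) says that $\alpha_j(v)=0$ for all $j\ne i$, that is,
$v\in\R\alpha_i^*$. By Proposition \ref{one}\,(2), the condition in (2)
says that $v\in\R\alpha_i^\vee$. It remains to note that
$\varphi_i^+=\Theta(\alpha_i^*)$ and
$\varphi_i^-=\frac12I^*(\alpha_i,\alpha_i)\,\Theta(\alpha_i^\vee)$.
\end{proof}

\begin{remark}
The freeness statements from which Abe and Terao start
\cite[Propositions 2.4 and 2.6]{AT} now become consequences.
Let $\Gamma\subseteq\Delta$. For each $\alpha_i\in\Gamma$, multiply
$\varphi_i^+$ by $\alpha_i+kz$ and divide $\varphi_i^-$ by $\alpha_i-kz$.
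The SRB$\pm$ are $R$-bases of $D_0(\Shi^k)$, so Theorem \ref{main} and
Saito's criterion (Theorem \ref{SZ} below) show that the new families
are bases for
\[
\Shi^k\cup\{\ker(\alpha+kz)\mid\alpha\in\Gamma\}
\quad\text{and}\quad
\Shi^k\setminus\{\ker(\alpha-kz)\mid\alpha\in\Gamma\}
\]
respectively.
\end{remark}

\section{The Ziegler restriction map}

We now derive Theorem \ref{input} from Lemma \ref{dd}. The only other
facts about arrangements that we use are the following.

\begin{theorem}[Saito {\cite[Theorem 4.23]{OT}}, Ziegler \cite{Z}]\label{SZ}
\textup{(1)} Homogeneous elements $\theta_1,\dots,\theta_\ell\in D_0(\B)$
form an $R$-basis if they are linearly independent over $R$ and their
degrees add up to $|\B|-1$.

\textup{(2)} The map $\res$ carries any homogeneous $R$-basis of
$D_0(\Shi^k)$ to an $S$-basis of $D(\A(\Phi),2k)$.
\end{theorem}

Choose orthonormal coordinates $x_1,\dots,x_\ell$ on $V$, and identify
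$v\in V$ with the constant derivation $\partial_v$. Let
$P_1,\dots,P_\ell$ be basic invariants of $W$, of degrees
$e_1+1\le\dots\le e_\ell+1$. Their Jacobian is nonzero, $e_\ell=h-1$, and
$\sum_j e_j=|\Phi^+|=\ell h/2$ \cite[Chapter 3]{H}. For $k\ge0$, the cone
over the \textbf{extended Catalan arrangement} is
\[
\Cat^k:=\{H_\infty\}\cup
\{\ker(\alpha-jz)\mid\alpha\in\Phi^+,\ j\in\Z,\ |j|\le k\}.
\]
Consider the two statements
\begin{itemize}
\item[$(\mathrm C_k)$] $D_0(\Cat^k)$ has a basis of $W$-invariant
homogeneous derivations of degrees $kh+e_1,\dots,kh+e_\ell$;
\item[$(\mathrm S_k)$] $D_0(\Shi^k)$ has a basis of degree $kh$, and
$D(\A(\Phi),2k)_{kh}$ is $W$-isomorphic to $V$.
\end{itemize}
By Theorem \ref{SZ}\,(2), $(\mathrm S_k)$ implies Theorem \ref{input}.
By Theorem \ref{SZ}\,(1), the gradients of the $P_j$ give
$(\mathrm C_0)$. So it suffices to prove
\[
(\mathrm C_{k-1})\Longrightarrow(\mathrm S_k)\Longrightarrow(\mathrm C_k)
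\qquad(k\ge1).
\]

The statements are known, but we have not seen this proof of them
elsewhere. Several of its ingredients have precedents. Abe and Suyama
\cite{AS} alternate between Shi and Catalan arrangements in type $A_2$.
The symmetrization in Proposition \ref{SC} is the one that defines
Hall--Littlewood polynomials. The operators $A_i$ and the form $\omega'$
below are dual analogues of the corrected reflections and the initial
derivation in \cite{Su}. Obtaining a copy of $V$ by differentiating an
invariant goes back to \cite{Y02}.

\begin{prop}\label{SC}
$(\mathrm S_k)$ implies $(\mathrm C_k)$.
\end{prop}

\begin{proof}
Under $(\mathrm S_k)$ the maps $\Xi$ and $\Theta$ are defined. Put
\[
\theta_j:=\sum_{p=1}^\ell\frac{\partial P_j}{\partial x_p}\,
\Theta\Bigl(\frac{\partial}{\partial x_p}\Bigr)\in D_0(\Shi^k)_{kh+e_j}.
\]
The restrictions $\res\theta_j$ are $W$-invariant. They are independent
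over $S$ by Theorem \ref{SZ}\,(2), since the Jacobian is nonzero. Let
$\pi:=\prod_{\alpha\in\Phi^+}\alpha$ and
$\pi_k:=\prod_{\alpha\in\Phi^+}(\alpha+kz)$. Then
$\pi_k\theta_j\in D_0(\Cat^k)$. As $\Cat^k$ is $W$-stable,
\[
\zeta_j:=\sum_{w\in W}\sgn(w)\,w(\pi_k\theta_j)
\]
is an anti-invariant element of $D_0(\Cat^k)$. By Lemma \ref{dd},
$\zeta_j/\alpha=\frac12\delta_\alpha\zeta_j$ lies in $D_0(\Cat^k)$ for
each $\alpha\in\Phi^+$. The positive roots are pairwise coprime, so
$\xi_j:=\zeta_j/\pi$ lies in $D_0(\Cat^k)$. It is $W$-invariant of degree
$kh+e_j$, and $\res\xi_j=|W|\res\theta_j$. Hence the $\xi_j$ are
independent over $R$. Their degrees add up to
$(2k+1)|\Phi^+|=|\Cat^k|-1$, so they form a basis.
\end{proof}

For the other implication we pass to the dual module. Let $F$ be the
fraction field of $R$. A \textbf{form} is an $F$-linear map
$\omega:F\otimes V\to F$. We write $\omega=\sum_p f_p\,dx_p$, where
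$dx_p(\theta)=\theta(x_p)$, and grade forms by the degree of the $f_p$.
A reflection $s$ acts by $(s\omega)(\theta):=s(\omega(s\theta))$. Fix
$k\ge1$ and put
\[
\Omega:=\{\omega\mid\omega(D_0(\Shi^k))\subseteq R\},\qquad
Q:=\prod_{H\in\Shi^k\setminus\{H_\infty\}}\alpha_H .
\]
Then $\deg Q=\ell kh$. Since $Q\partial_v\in D_0(\Shi^k)$ for all
$v\in V$, the elements of $\Omega$ have coefficients in $Q^{-1}R$. Thus
their degrees are bounded below, and $\res$ is defined on $\Omega$.
If $\omega\in\Omega$ and $\res\omega=0$, then $z$ divides $\omega(\theta)$
for all $\theta\in D_0(\Shi^k)$, so $\omega/z\in\Omega$.

Let $\beta$ be the highest root, $\alpha_0:=z-\beta$, and
$s_i:=s_{\alpha_i}$ for $0\le i\le\ell$. For $u\in V$, let $t_u$ be the
substitution $x\mapsto x-zu$. The product $s_0s_\beta$ acts on forms by
applying $t_{\beta^\vee}$ to the coefficients.

\begin{lemma}\label{A}
For $0\le i\le\ell$ and every $d$, the operator
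\[
A_i\omega:=\frac{\alpha_i+kz}{\alpha_i}\,(\omega-s_i\omega)
\]
maps $\Omega_d$ into itself.
\end{lemma}

\begin{proof}
The arrangement $\B:=\Shi^k\cup\{\ker(\alpha_i+kz)\}$ contains
$\ker\alpha_i$, and we claim that it is $s_i$-stable. For $i\ge1$ this
holds because $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$.
Let $i=0$. For $\gamma\in\Phi^+\setminus\{\beta\}$ one has
$\gamma(\beta^\vee)\in\{0,1\}$ \cite[Ch.~VI, \S1, Proposition 25]{B}.
In the first case $s_0$ fixes $\gamma-jz$. In the second case
$\beta-\gamma\in\Phi^+$, and $s_0$ sends $\ker(\gamma-jz)$ to
$\ker(\beta-\gamma-(1-j)z)$. Finally $s_0$ sends $\ker(\beta-jz)$ to
$\ker(\beta-(2-j)z)$. Since $j\mapsto1-j$ preserves $[1-k,k]$ and
$j\mapsto2-j$ preserves $[1-k,k+1]$, the claim follows.

Now let $\omega\in\Omega_d$ and $\theta\in D_0(\Shi^k)$. Put
$\theta':=(\alpha_i+kz)\theta\in D_0(\B)$ and $f:=\omega(\theta')\in R$.
From $s_i\theta'=\theta'-\alpha_i\delta_{\alpha_i}\theta'$ we get
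\[
(A_i\omega)(\theta)
=\frac{f-s_if}{\alpha_i}-s_i\bigl(\omega(\delta_{\alpha_i}\theta')\bigr).
\]
This lies in $R$, because
$\delta_{\alpha_i}\theta'\in D_0(\B)\subseteq D_0(\Shi^k)$ by
Lemma \ref{dd}.
\end{proof}

\begin{lemma}\label{span}
If $\Omega_{-kh}\ne0$, then $D_0(\Shi^k)$ has a basis of degree $kh$
whose dual basis is an $\R$-basis of $\Omega_{-kh}$.
\end{lemma}

\begin{proof}
Let $d\le-kh$ be least with $\Omega_d\ne0$, and let $U$ be the $F$-span of
$\Omega_d$.

\textit{Step 1: $U$ contains every form.}
By Lemma \ref{A}, $U$ is stable under $s_0,\dots,s_\ell$. So it is stable
under $W$ and under $t_u$ for $u$ in the orbit $W\beta^\vee$, which spans
$V$. The reduced row echelon basis of $U$ is unique, so its coefficients
are fixed by these $t_u$. A rational function fixed by $t_u$ is constant
in the direction $u$. Hence $U$ contains a form $\eta\ne0$ with
coefficients in $\R(z)$. Choose $\alpha\in\Phi$ with
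$\eta(\alpha^\vee)\neq0$. Then
$\eta-s_\alpha\eta=\eta(\alpha^\vee)\,d\alpha$, so $d\alpha\in U$.
The orbit $W\alpha$ spans $V^*$, which proves the assertion.

\textit{Step 2: the dual basis.}
Choose $\omega_1,\dots,\omega_\ell\in\Omega_d$ independent over $F$, and
let $M$ be their coefficient matrix, with one row for each form. Let
$H\in\Shi^k\setminus\{H_\infty\}$, and take a basis $v_1,\dots,v_\ell$ of
$V$ with $v_2,\dots,v_\ell\in H$. Then
$(Q/\alpha_H)\partial_{v_p}\in D_0(\Shi^k)$ for $p\ge2$. In this basis,
therefore, only the first column of $M$ can have a pole along $H$, and
that pole is at most simple. It follows that $Q$ times any minor of $M$
is a polynomial.

In particular $Q\det M$ is a nonzero polynomial of degree
$\ell(kh+d)\le0$. Thus $d=-kh$ and $\det M=c/Q$ with $c\in\R^\times$.
By Cramer's rule, the basis $\theta_1,\dots,\theta_\ell$ dual to the
$\omega_i$ has polynomial coefficients of degree $kh$. In the basis
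adapted to $H$, the polynomial $\theta_i(\alpha_H)$ is a constant times
$Q$ times a minor that omits the first column. So it is divisible by
$\alpha_H$, and $\theta_i\in D_0(\Shi^k)$. The expansions
$\theta=\sum_i\omega_i(\theta)\theta_i$ and
$\omega=\sum_i\omega(\theta_i)\omega_i$ finish the proof.
\end{proof}

\begin{prop}
$(\mathrm C_{k-1})$ implies $(\mathrm S_k)$.
\end{prop}

\begin{proof}
Let $\xi_1,\dots,\xi_\ell$ be a basis as in $(\mathrm C_{k-1})$, so that
$\deg\xi_\ell=kh-1$. Let $\omega$ be the last member of the dual basis.
It is $W$-invariant of degree $1-kh$, and it lies in $\Omega$ because
$D_0(\Shi^k)\subseteq D_0(\Cat^{k-1})$. The form $\bar\omega:=\res\omega$
takes the value $1$ on $\res\xi_\ell$. Being nonzero and of negative
degree, it is not constant. So the $W$-map
$v\mapsto\partial_v\bar\omega$, given by differentiating the
coefficients, is nonzero. As $V$ is irreducible, its image $V'$ is
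isomorphic to $V$.

Since $s_\beta\omega=\omega$, we have $s_0\omega=t_{\beta^\vee}\omega$,
and so $\res A_0\omega=0$. By Lemma \ref{A},
\[
\omega':=\frac{A_0\omega}{z}
=\frac{\alpha_0+kz}{\alpha_0}\cdot
\frac{\omega(x,z)-\omega(x-z\beta^\vee,z)}{z}
\]
lies in $\Omega_{-kh}$. Its restriction is
$\partial_{\beta^\vee}\bar\omega\ne0$. Now Lemma \ref{span} gives a basis
of $D_0(\Shi^k)$ of degree $kh$, and $\dim\Omega_{-kh}=\ell$.

For $1\le i\le\ell$ we have $\res\circ A_i=(1-s_i)\circ\res$, so
$\res\Omega_{-kh}$ is $W$-stable. It contains
$\partial_{\beta^\vee}\bar\omega$, hence $V'$, and so it equals $V'$ by
dimension. By Lemma \ref{span} and Theorem \ref{SZ}\,(2), evaluation is a
perfect $W$-invariant pairing
\[
V'\times D(\A(\Phi),2k)_{kh}\longrightarrow\R .
\]
Therefore $D(\A(\Phi),2k)_{kh}\cong V^*\cong V$ as $W$-modules.
\end{proof}

This completes the induction, and with it the proof of
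Theorem \ref{input}.

\end{document}
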